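\documentclass[11pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\En}{{\mathcal E}}
\newcommand{\we}{w_{\rm eff}}
\newcommand{\hr}{h_{\rm rms}}
\newcommand{\av}[2]{\langle #1 \rangle_{#2}}

\title{Effective adhesion of an elastic solid \\ on a surface with random roughness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

This paper deals with the loss of adhesion caused by roughness. An elastic
half-space is attracted by a rigid substrate, whose height is a stationary
isotropic Gaussian field. We study the effective work of adhesion, with no
approximation of the elastic problem. We prove that stickiness is decided by
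the elastic energy of the profile, with constants independent of its
spectrum, and that the Persson--Tosatti formula becomes exact when this energy
is spread over many scales. For forces of positive range, we identify the
threshold on self-affine surfaces of every fractal dimension. We also find the
exact order of decay for weak adhesion.

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

All solids attract each other at short distance, and yet few objects are
sticky. The accepted explanation is roughness. To touch a rough substrate, an
elastic body has to deform, and the energy stored in this way offsets the
gain in surface energy. Real surfaces are rough over many decades of length.
The problem is to determine which of these scales, and which parameter of the
roughness, decide whether adhesion survives.

We use the standard model. The substrate is the graph of a function $h$ over
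$Q_L=[0,L]^2$. The solid is a linearly elastic half-space, without friction,
whose surface has height $u\ge h$. In units where the contact modulus equals
$2$, its elastic energy is $\En(u;\R^2)$, where
\begin{equation*}
\En(u;D)=\frac1{8\pi}\int_D\int_D\frac{|u(x)-u(y)|^2}{|x-y|^3}\,dx\,dy .
\end{equation*}
A gap $g\ge0$ gains the energy $w\,\phi_\rho(g)$ per unit area. Here $w>0$ is
the work of adhesion of flat surfaces, $\rho\ge 0$ is the range of the forces,
and
$$\phi_0(g)=1_{\{g=0\}},\qquad \phi_\rho(g)=(1-g/\rho)_+\quad(\rho>0).$$
The case $\rho=0$ is the model of Johnson, Kendall and Roberts \cite{JKR}, and
$\rho>0$ is the Maugis--Dugdale model \cite{Maugis}. The work needed to
separate the two bodies reversibly is
\begin{equation}\label{WL}
W_L=\sup\Bigl\{w\int_{Q_L}\phi_\rho(u-h)-\En(u;\R^2)\ :\ u\ge h
\mbox{ a.e. in }Q_L\Bigr\}.
\end{equation}
The {\em effective work of adhesion} is $\we=\lim L^{-2}W_L\in[0,w]$. We call
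the surface sticky when $\we$ is comparable to $w$.

Several competing criteria have been proposed. Fuller and Tabor \cite{FT}
treated the summits as independent spheres, which leads to a criterion in
terms of their heights and curvatures. Persson and Tosatti \cite{PT} assumed
complete contact, and obtained $\we=w-U$, where $U$ is the elastic energy per
unit area of the profile $u=h$. Persson \cite{Persson} allowed for partial
contact by adding the scales one at a time. Related schemes for forces of
positive range are developed in \cite{JTB}, and the recent preprint
\cite{Ciavarella} derives exact results and bounds from a Burgers equation.
Pastewka and Robbins \cite{PR} inferred from simulations a criterion involving
slopes and curvatures, hence the smallest scales. These predictions disagree
when finer and finer scales are included: see the review \cite{CJPB}, the
numerical study \cite{AVD}, and \cite{VPC}, where the case of high fractal
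dimension is singled out as an open debate.

Lower bounds on $\we$ follow from trial profiles. Upper bounds must rule out
all patterns of partial contact. To our knowledge, those available for random
surfaces rest on independent asperities, on a scale by scale closure, or on
computation. {\em We settle the question for the variational problem
\eqref{WL} itself.} Broadly, we show three results.
\begin{enumerate}
\item The formula $\we=(w-U)_+$ holds up to an explicit error, which is
negligible when no single scale carries a fixed part of $U$.
\item For $\rho=0$, the ratio $\we/w$ is close to $1$ if $U\ll w$, and
stretched exponentially small if $U\gg w$, uniformly in the spectrum. For
$\rho>0$ and self-affine surfaces, the same holds once the scales of amplitude
less than $\rho$ are removed from $U$.
\item For a surface with Hurst exponent $H\in(1/2,1]$ and finite range of
dependence, $\log (1/\we)$ is of order $w^{-2H/(2H-1)}$ as $w\to0$.
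\end{enumerate}

Let us point out the main difficulties. The problem is not concave, and the
contact set is chosen with full knowledge of $h$. It may be very sparse, and
sit on rare favourable regions whose size and height are unknown in advance.
We therefore localize on boxes that contain a prescribed {\em area of
contact}, whatever their size. On such a box, a profile of small energy forces
the highest values of $h$ to be almost equal. We then show that a Gaussian
field has such a flat top with very small probability, even after adding an
arbitrary function. This last point allows us to work at one scale and ignore
all the others.

Section \ref{secresults} describes the random surface and states the results.
Section \ref{secPT} is devoted to the Persson--Tosatti law, section
\ref{seccrit} to the stickiness criterion, and section \ref{secweak} to weak
adhesion.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
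\section{Statement of the results}\label{secresults}

\subsection{Modeling of the rough surface}

Let $h\not\equiv0$ be a centered stationary Gaussian field on $\R^2$ with
continuous realizations. We write
$\E\, h(0)h(y)=\int e^{i\xi\cdot y}\,dS(\xi)$, and assume that the spectral
measure $S$ is invariant by rotation, with $S(\{0\})=0$. Then $S$ has no atom,
so that integer translations act ergodically. We set
$$\hr^2=\E\, h(0)^2,\qquad \sigma(y)^2=\E|h(y)-h(0)|^2,\qquad
s(r)^2=\int\min(1,r^2|\xi|^2)\,dS(\xi).$$
The function $s$ is continuous and nondecreasing, and $s(r)/r$ is
nonincreasing. By isotropy, $\sigma(y)^2=2\int(1-J_0(|\xi||y|))\,dS$, with
$J_0$ the Bessel function. Hence
\begin{equation}\label{sigmas}
c\,s(|y|)\le\sigma(y)\le 2s(|y|).
\end{equation}
Unless stated otherwise, $c$ and $C$ are positive absolute constants.

The energy per unit area of a stationary field $u$ with spectral measure $S_u$
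is
\begin{equation*}
\bar\En(u)=\frac1{8\pi}\int\frac{\E|u(y)-u(0)|^2}{|y|^3}\,dy
=\frac12\int|\xi|\,dS_u(\xi).
\end{equation*}
The {\em Persson--Tosatti energy} is $U=\bar\En(h)\in(0,\infty]$. For $r\ge0$
we also define
\begin{equation*}
U(r)=\frac14\int_r^\infty\frac{s(t)^2}{t^2}\,dt,\qquad
U_*(r)=\sup_{0<q\le 1/r}\ q\,S(|\xi|\ge q),\qquad U_*=U_*(0).
\end{equation*}
The first quantity is the energy of the scales larger than $r$. The second one
measures the largest contribution of a single such scale. By Fubini's theorem,
$U(0)=U$, the function $rU(r)$ is nondecreasing, and
\begin{equation}\label{Ur}
4U(r)\ge\int\min(|\xi|,1/r)\,dS\ge\frac{s(r)^2}{r},\qquad U_*\le 2U .
\end{equation}

The main example is the {\em self-affine surface} with Hurst exponent
$H\in(0,1)$, or fractal dimension $3-H$:
\begin{equation}\label{selfaffine}
dS=\mbox{const}\cdot|\xi|^{-2-2H}\,1_{\{q_0\le|\xi|\le q_1\}}\,d\xi,\qquad
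2q_0\le q_1\le\infty .
\end{equation}

\subsection{Main results}

\subsubsection{The Persson--Tosatti law}

The first step is the existence of the limit.

\begin{theorem}\label{thlimit}
As $L\to\infty$ along the integers, $L^{-2}W_L$ converges almost surely to a
deterministic number $\we\in[0,w]$.
\end{theorem}

\begin{theorem}\label{thPT}
Let $\rho=0$ and $U<\infty$. For all $w>0$,
$$0\le\we-(w-U)_+\le C\sqrt{UU_*}\,
\exp\Bigl(-c\,\frac{(\sqrt w-\sqrt U)^2}{U_*}\Bigr).$$
\end{theorem}

For \eqref{selfaffine} with $H=1/2$, one has $U_*\le 2U/\log(q_1/q_0)$. The
formula of \cite{PT} is then exact in the limit of a broad spectrum, with a
sharp transition at $w=U$.

\subsubsection{The stickiness criterion}

When a few scales carry the energy, theorem \ref{thPT} says nothing for
$w<U$. The next result holds for all spectra.

\begin{theorem}\label{thcrit}
For all $w>0$, $\rho\ge0$ and $r>0$,
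\begin{equation}\label{upper}
\we\le Cw\,\exp\Bigl(-c\min\Bigl\{\Bigl(\frac{U(r)}{w}\Bigr)^{1/6},\
\frac{s(r)}{\rho}\Bigr\}\Bigr).
\end{equation}
If $\rho=0$, then
\begin{equation}\label{twosided}
1-\frac Uw\ \le\ \frac{\we}{w}\ \le\ C\exp\bigl(-c\,(U/w)^{1/6}\bigr),
\end{equation}
and $\we>0$ if and only if $U<\infty$.
\end{theorem}

In particular, for \eqref{selfaffine} with $H\le1/2$, adhesion of zero range
disappears as $q_1\to\infty$ at fixed $q_0$ and $\hr$. This agrees with the
prediction of \cite{Persson} for $H<1/2$. A positive range changes the
conclusion.

\begin{theorem}\label{thrange}
Assume that for some $H\in(0,1]$ and $A,\lambda>0$,
\begin{equation}\label{regular}
s(\theta r)\le A\,\theta^Hs(r),\qquad 0<\theta\le1,\quad 0<r\le\lambda .
\end{equation}
Let $0<\rho\le s(\lambda)$, choose $r_\rho\le\lambda$ with $s(r_\rho)=\rho$,
and set $U_\rho=U(r_\rho)$. Then, with constants depending only on $A$ and
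$H$,
$$1-C\Bigl(\frac{U_\rho}{w}\Bigr)^{\frac H{1+H}}\ \le\ \frac{\we}{w}\ \le\
C\exp\Bigl(-c\min\Bigl\{\Bigl(\frac{U_\rho}{w}\Bigr)^{\frac H{6H+1}},\
\frac{s(\lambda)}{\rho}\Bigr\}\Bigr).$$
\end{theorem}

For \eqref{selfaffine}, $s(r)\asymp\hr(q_0r)^H$ on $[1/q_1,1/q_0]$, and $s$ is
linear below $1/q_1$. So \eqref{regular} holds with $\lambda=1/q_0$,
$s(\lambda)=\hr$ and $A=A(H)$. If $\rho\ll\hr$ and
$q_1\ge q_0(\hr/\rho)^{1/H}$, the threshold for $w$ is therefore
\begin{equation*}
U_\rho\asymp q_0\hr^2\times
\begin{cases}
1, & H>1/2,\\
\log(\hr/\rho), & H=1/2,\\
(\hr/\rho)^{\frac1H-2}, & H<1/2 .
\end{cases}
\end{equation*}
{\em For every fractal dimension, its order is independent of the cutoff
$q_1$}, although slopes and curvatures diverge with $q_1$. It depends on the
range of the forces exactly when the dimension is at least $5/2$.

\subsubsection{Weak adhesion}

Below the threshold, some adhesion remains on the highest summits.

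\begin{theorem}\label{thweak}
Let $\rho=0$. Assume that the covariance of $h$ has compact support, and that
$\sigma(y)\asymp|y|^H$ as $y\to0$, with $1/2<H\le1$. There are $c,C>0$,
depending on the law of $h$, such that for $w$ small enough
$$\exp\bigl(-C\,w^{-\frac{2H}{2H-1}}\bigr)\ \le\ \we\ \le\
\exp\bigl(-c\,w^{-\frac{2H}{2H-1}}\bigr).$$
\end{theorem}

We end this presentation with two remarks.
\begin{enumerate}
\item We do not claim that the exponent $1/6$ in \eqref{twosided} is optimal.
By theorem \ref{thweak} with $H=1$, it cannot exceed $2$.
\item All our results concern the equilibrium energy. We do not treat
metastable states, which cause hysteresis in pull-off experiments. Stickiness
is defined in \cite{PR} through the initial slope of the area--load curve,
which is a different notion.
\end{enumerate}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
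\section{Justification of the Persson--Tosatti law}\label{secPT}

We shall use Gaussian concentration in two classical forms \cite{Ledoux}. Let
$X$ be either an almost surely finite supremum of jointly Gaussian variables
of variance at most $v^2$, with arbitrary means, or a $1$-Lipschitz function
of a Gaussian vector in a Hilbert space, whose covariance operator has norm at
most $v^2$. Then
\begin{equation}\label{conc}
{\rm Var}\,X\le v^2,\qquad \PP(|X-\E X|>t)\le2e^{-t^2/2v^2}.
\end{equation}
Given $u\ge h$, we call $E=\{u-h\le\rho\}$ its {\em contact set}. The gain in
surface energy is at most $w|E|$. Note also that $\we/w$ is unchanged by the
scaling
\begin{equation}\label{scaling}
h(x)\to v^{-1}h(x/q),\qquad w\to w/(qv^2),\qquad\rho\to\rho/v .
\end{equation}

\subsection{The infinite volume limit}

We prove theorem \ref{thlimit}. For a rectangle $D$, let
$$W^0(D)=\sup\Bigl\{w\int_D\phi_\rho(u-h)-\En(u;D)\ :\ u\ge h
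\mbox{ a.e. in }D\Bigr\}.$$
Constant profiles show that $0\le W^0(D)\le w|D|$. In $W^0$ and in $W_L$, one
may truncate $u$ at $\pm M$, where $M=\max_D|h|$. By the compact embedding of
$H^{1/2}_{loc}$ in $L^2_{loc}$ and Fatou's lemma, both quantities are upper
semicontinuous functions of $h\in C(D)$, hence measurable.

The functional $W^0$ is subadditive under partitions of $D$, since
partitioning only removes terms from the energy. By the subadditive ergodic
theorem \cite{AK}, $L^{-2}W^0(Q_L)$ converges almost surely to
\begin{equation}\label{inf}
\we:=\lim_{L\to\infty}L^{-2}\,\E\,W^0(Q_L)=\inf_{L\ge1}L^{-2}\,\E\,W^0(Q_L).
\end{equation}
Clearly $W_L\le W^0(Q_L)$. Conversely, let $h\le u\le M$ on $Q_L$, with
$\En(u;Q_L)\le wL^2$. Set $\chi=\min(1,{\rm dist}(\cdot,\R^2\setminus Q_L))$
and $\tilde u=M-\chi\,(M-u)$. Then $\tilde u\ge h$ on $Q_L$, and $\tilde u=u$
on $Q_L$ outside a set of area at most $4L$. By Minkowski's inequality,
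$$\En(\tilde u;\R^2)^{1/2}\le\En(u;Q_L)^{1/2}+2M\,\En(\chi;\R^2)^{1/2},\qquad
\En(\chi;\R^2)\le\tfrac12\|\chi\|_{L^2}\|\nabla\chi\|_{L^2}\le L^{3/2}.$$
Almost surely $M=O(\sqrt{\log L})$, by \eqref{conc} on unit squares and the
Borel--Cantelli lemma. So $W_L\ge W^0(Q_L)-o(L^2)$, and the theorem follows.

\medskip
We record two consequences of \eqref{inf}. If $u\ge h$ is a measurable field,
jointly stationary with $h$, then
\begin{equation}\label{trial}
\we\ge w\,\E\,\phi_\rho\bigl(u(0)-h(0)\bigr)-\bar\En(u).
\end{equation}
In the other direction, suppose that outside an event of probability at most
$L^{-2}$, every $u\ge h$ on $Q_L$ with $|E|\ge n$ satisfies
$\En(u;Q_L)\ge w|E|$. Then
\begin{equation}\label{finite}
\we\le w\,(n+1)\,L^{-2}.
\end{equation}

\subsection{A pointwise estimate}

Let $r\ge0$ with $U(r)<\infty$. We introduce
$$d\mu(y)=1_{\{|y|>r\}}\frac{dy}{4\pi|y|^3},\qquad
e=\int\bigl(h(y)-h(0)-\rho\bigr)_+^2\,d\mu(y).$$

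\begin{proposition}\label{proppoint}
We have $\we\le\E\,(w-e)_+$. Moreover, for all $t>0$,
\begin{equation}\label{conce}
\PP\bigl(|\sqrt e-\sqrt{\E\, e}\,|\ge t\bigr)\le C\exp\bigl(-c\,t^2/U_*(r)\bigr).
\end{equation}
\end{proposition}
\textit{Proof.}

If $x\in E$, then $u(y)-u(x)\ge h(y)-h(x)-\rho$ for almost every $y\in Q_L$.
By symmetry,
$$\En(u;Q_L)=\int_{Q_L}\int_{Q_L}\frac{(u(y)-u(x))_+^2}{4\pi|x-y|^3}\,dy\,dx
\ge\int_Ee_L(x)\,dx,$$
where $e_L(x)=\int_{Q_L-x}(h(x+y)-h(x)-\rho)_+^2\,d\mu(y)$. Hence
$W^0(Q_L)\le\int_{Q_L}(w-e_L)_+$. We take expectations and let $L\to\infty$.
Stationarity and monotone convergence give the first claim.

The variable $\sqrt e$ is a $1$-Lipschitz function of the Gaussian vector
$h-h(0)\in L^2(\mu)$. By \eqref{conc}, it is enough to show that the
covariance of this vector has norm at most $CU_*(r)$. For $g$ of norm one in
$L^2(\mu)$, the corresponding variance is
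$$\int|\tilde g(\xi)|^2\,dS(\xi),\qquad
\tilde g(\xi)=\int g(y)\,(e^{i\xi\cdot y}-1)\,d\mu(y).$$
If $r>0$, then $|\tilde g|^2\le2/r$, so the region $|\xi|\ge1/r$ contributes at
most $2U_*(r)$. Let $g_k$ be the norm of $g$ on the annulus
$2^{-k}\le|y|<2^{1-k}$, whose $\mu$-measure is at most $2^k$. For
$2^j\le|\xi|<2^{j+1}$, the Cauchy--Schwarz inequality yields
$$|\tilde g(\xi)|\le C\sum_kg_k\,2^{k/2}\min(1,2^{j-k})
=C\,2^{j/2}\sum_kg_k\,2^{-|j-k|/2}.$$
When $2^j\le1/r$, this shell has $S$-measure at most $2^{-j}U_*(r)$. We sum
over $j$ and conclude by Young's inequality in $\ell^2(\Z)$.

\subsection{Proof of theorem \ref{thPT}}

The lower bound follows from $\we\ge0$ and from \eqref{trial} with $u=h$. For
the upper bound, we take $r=\rho=0$ in proposition \ref{proppoint}, so that
$\E\, e=U$. The difference $\E(w-e)_+-(w-U)_+$ equals $\E(w-e)_+$ if $w\le U$,
and $\E(e-w)_+$ if $w\ge U$. In both cases it is at most
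$$\E\Bigl(|e-U|\ 1_{\{|\sqrt e-\sqrt U|\ge|\sqrt w-\sqrt U|\}}\Bigr).$$
By \eqref{conce} and \eqref{Ur}, $\E|e-U|^2\le C(UU_*+U_*^2)\le CUU_*$. The
Cauchy--Schwarz inequality and \eqref{conce} end the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Justification of the stickiness criterion}\label{seccrit}

\subsection{Two lemmas on boxes}

A {\em box} is a closed rectangle parallel to the axes, whose sides have ratio
at most $2$. The intersection of a box with a square centered at one of its
points is again a box. For a set $F$ of positive area, we denote by
$\av{u}{F}$ the mean of $u$ on $F$, and set
$$I(F)=\frac1{|F|^2}\int_F\int_F\frac{dx\,dy}{|x-y|}.$$
Comparison with a disk gives $I(F)\le C|F|^{-1/2}$.

\begin{lemma}\label{lemcap}
For any box $B$ and any $F\subset B$,
$$|\av{u}{F}-\av{u}{B}|^2\le C\,\En(u;B)\,I(F).$$
\end{lemma}
\textit{Proof.}

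The function $u-\av{u}{B}$ has an extension $\tilde u\in H^{1/2}(\R^2)$ with
$\En(\tilde u;\R^2)\le C\En(u;B)$. On the unit square, this follows from the
Poincar\'e inequality and the extension theorem \cite[theorem 5.4]{DPV}. The
general case follows by an affine change of variables. As $I(F)$ is a constant
multiple of the squared $\dot H^{-1/2}$ norm of $1_F/|F|$, we conclude by
duality.

\begin{lemma}\label{lempack}
There is $c_0>0$ with the following property. Let $B$ be a box, $E\subset B$
and $1\le n\le|E|$. Then $B$ contains at least $c_0|E|/n$ boxes, at mutual
distance at least $5$, each of which meets $E$ in a set of area exactly $n$.
\end{lemma}
\textit{Proof.}

By continuity, each $x\in E$ is the center of a closed square $R_x$, of side at
most twice the diameter of $B$, with $|E\cap R_x|=n$. By Besicovitch's covering
theorem, $E$ is covered by $C$ families of disjoint squares $R_x$. These
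families are finite, and one of them has at least $|E|/(Cn)$ members. Their
sides are at least $1$, so each member is within distance $5$ of at most $C$
members of larger or equal side. We keep the smallest member, discard its
neighbours, and repeat. The squares that we keep, intersected with $B$, are the
required boxes.

\subsection{The estimate at one scale}

\begin{proposition}\label{propone}
Let $q>0$ and $v^2=S(|\xi|\ge q)>0$. Then
$$\we\le Cw\exp\Bigl(-c\min\Bigl\{\Bigl(\frac{qv^2}{w}\Bigr)^{1/5},\
\frac{v^2}{\rho^2}\Bigr\}\Bigr).$$
\end{proposition}

By \eqref{scaling}, we may assume that $q=v=1$. We write $h=f+b$, where $f$
collects the frequencies $|\xi|\ge1$, and take measurable versions of these two
independent fields. The field $f$ has variance one. Since
$|J_0(t)|\le t^{-1/2}$, its covariance is bounded by $|y|^{-1/2}$. Thus, for
every bounded set $F$,
\begin{equation}\label{varF}
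{\rm Var}\,\av{f}{F}\le C|F|^{-1/4}.
\end{equation}
Nothing will be used about $b$ except its local integrability.

Let $D$ be a rectangle with $|D|\ge4n$, and $h^*$ the decreasing rearrangement
of $h$ on $D$. We set
$$T_n(h)=\sup_{F\subset D,\ |F|=n}\av{h}{F}=\frac1n\int_0^nh^*,\qquad
G(D)=T_n(h)-T_{4n}(h).$$
The next lemma says that the top of $h$ is not flat. Its proof compares $f$
with a slightly resampled copy, a familiar device in the study of Gaussian
extremes \cite{Chatterjee}.

\begin{lemma}\label{lemflat}
There is $c_1>0$ such that, if $n\ge C$, $t\ge1$ and $\log|D|\le t^2$, then
$$\PP\bigl(G(D)<c_1/t\bigr)\le C\exp\bigl(-c\,n^{1/4}/t^2\bigr).$$
\end{lemma}
\textit{Proof.}

We condition on $b$ throughout. As $h^*$ is nonincreasing,
\begin{equation}\label{plateau}
h^*(n)-h^*(3n)\le4G .
\end{equation}
Choose disjoint sets $F_0,P\subset D$, of areas $n$ and $2n$, such that
$\av{h}{F_0}=T_n(h)$ and $h^*(3n)\le h\le h^*(n)$ on $P$.

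Let $f'$ be an independent copy of $f$, and $\E'$ the expectation with respect
to $f'$. Let $P'$ be the half of $P$ where $f'$ is largest, and $a$ a median of
$f'$ on $P$. Then
$$\int_{P'}f'-\int_{P\setminus P'}f'=\int_P|f'-a|\ge\frac12\int_P|f'-\av{f'}{P}|.$$
By \eqref{varF}, the right-hand side has expectation at least
$n(\sqrt{2/\pi}-Cn^{-1/8})\ge n/2$. Since $\E'\int_Pf'=0$, we get
$\E'\int_{P'}f'\ge n/4$.

Let $0<\theta<1$. We test $T_{2n}(h+\theta f')$ with $F_0\cup P'$, using
\eqref{plateau}, and also with a set that is optimal for $T_{2n}(h)$. This gives
\begin{equation}\label{gain}
\E'\,T_{2n}(h+\theta f')\ge T_{2n}(h)+(\theta/8-2G)_+ .
\end{equation}
On the other hand, $\tilde h=b+\sqrt{1-\theta^2}\,f+\theta f'$ has the same law
as $h$, and
$$T_{2n}(\tilde h)\ge T_{2n}(h+\theta f')-\theta^2\,T_{2n}(|f|).$$
By Jensen's inequality,
$\exp(T_{2n}(|f|)^2/4)\le\frac1{2n}\int_D\exp(f^2/4)$. The last quantity has
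mean at most $|D|$, so that $\E\,T_{2n}(|f|)\le2t$. Taking expectations in
\eqref{gain}, we find
$$\E\,(\theta/8-2G)_+\le2\theta^2t .$$
With $\theta=1/(64t)$, it follows that $\PP(G\le\theta/32)\le1/2$.

Finally, \eqref{conc} and \eqref{varF}, applied to $T_n$ and $T_{4n}$, yield
$$\PP\bigl(|G-\E G|>\theta/128\bigr)\le4\exp(-c\,\theta^2n^{1/4}).$$
We may assume that the right-hand side is less than $1/2$. Then
$\E G\ge3\theta/128$, and the same right-hand side bounds $\PP(G<\theta/64)$.
This proves the lemma.

\bigskip\noindent
\textit{Proof of proposition \ref{propone}.}

Let $L\ge2$ be an integer, $t^2=2\log L$, and $n=Kt^{16}$. There are at most
$L^8$ rectangles in $Q_L$ with corners in $L^{-1}\Z^2$. If the absolute constant
$K$ is large enough, lemma \ref{lemflat} shows that, outside an event of
probability $L^{-2}$, all those of area at least $4n$ satisfy $G\ge c_1/t$. We
work outside this event, and assume that $\rho\le c_1/(2t)$.

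Let $u\ge h$ on $Q_L$, and let $B\subset Q_L$ be a box with $|E\cap B|=5n$. It
contains one of the above rectangles $D$, with $|B\setminus D|\le4$, so that
$|E\cap D|\ge4n$. By lemma \ref{lemcap}, every $F\subset B$ of area at least
$n$ satisfies
$$|\av{u}{F}-\av{u}{B}|\le\eta:=C\,\En(u;B)^{1/2}\,n^{-1/4}.$$
Since $h\le u$ on $D$ and $h\ge u-\rho$ on $E$, we have
$$T_n(h)\le\av{u}{B}+\eta,\qquad T_{4n}(h)\ge\av{u}{B}-\eta-\rho .$$
Hence $c_1/t\le2\eta+\rho$, which gives $\En(u;B)\ge c\sqrt n/t^2$.

If $|E|\ge5n$, we sum this inequality over the boxes of lemma \ref{lempack},
and obtain $\En(u;Q_L)\ge c_2\,t^{-10}|E|$. If moreover $w\le c_2t^{-10}$, then
\eqref{finite} gives
$$\we\le w\,(5n+1)\,L^{-2}\le Cw/L .$$
The conditions on $\rho$ and $w$ both hold when
$\log L\le c\min(w^{-1/5},\rho^{-2})$. We take the largest such $L$. If it is
less than $2$, the claim follows from $\we\le w$.

\subsection{Proof of theorem \ref{thcrit}}

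Let $x$ denote the minimum in \eqref{upper}. We may assume that $x$ is large.
Then $s(r)\ge\rho$, so by \eqref{sigmas} the variable $e$ of proposition
\ref{proppoint} satisfies $\E\,e\ge cU(r)\ge4w$. That proposition yields
$$\we\le w\,\PP(e<w)\le Cw\exp\bigl(-c\,U(r)/U_*(r)\bigr).$$
This proves \eqref{upper} if $U_*(r)\le U(r)/x$. Otherwise, there is $q\le1/r$
such that $v^2=S(|\xi|\ge q)$ satisfies $qv^2\ge U(r)/x$. Using \eqref{Ur},
$$\frac{qv^2}{w}\ge x^5,\qquad
\frac{v^2}{\rho^2}\ge\frac{s(r)^2}{4x\rho^2}\ge\frac x4 ,$$
and \eqref{upper} follows from proposition \ref{propone}.

Let now $\rho=0$. Letting $r\to0$, we get the upper bound in \eqref{twosided},
and $\we=0$ if $U=\infty$. The lower bound is \eqref{trial} with $u=h$.

It remains to show that $\we>0$ if $U<\infty$. We normalize $\hr=1$, write
$\Psi(t)=\PP(h(0)>t)$, and take $u=\max(h,t)$ with $t\ge1$. By symmetry,
$$\E|u(y)-u(0)|^2\le2\,\E\Bigl(\min\bigl\{(h(0)-t)^2,(h(0)-h(y))^2\bigr\}
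\,1_{\{h(0)>t\}}\Bigr).$$
We have $h(0)-h(y)=\frac12\sigma(y)^2h(0)+Z$, where $Z$ is centered,
independent of $h(0)$, and has variance at most $\sigma(y)^2$. Given $h(0)>t$,
the two terms in the minimum thus have means at most $Ct^{-2}$ and
$C(t^2\sigma^4+\sigma^2)$. The smaller of these bounds is at most
$C\min(t^{-2},\sigma^2)$. So \eqref{trial} gives
\begin{equation}\label{summits}
\we\ge\Psi(t)\Bigl(w-C\int\min\bigl(t^{-2},\sigma(y)^2\bigr)\frac{dy}{|y|^3}\Bigr).
\end{equation}
If $U<\infty$, the integral tends to zero as $t\to\infty$, by dominated
convergence. This ends the proof.

\subsection{Proof of theorem \ref{thrange}}

Here constants depend on $A$ and $H$. Let $x$ be the minimum in the upper
bound. We may assume that $x>1$, and choose $r\in(r_\rho,\lambda]$ with
$s(r)=x\rho$. By \eqref{regular}, $r_\rho/r\ge(Ax)^{-1/H}$. Since $rU(r)$ is
nondecreasing,
$$U(r)\ge(Ax)^{-1/H}\,U_\rho\ge c\,x^6w .$$
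The upper bound now follows from \eqref{upper}.

For the lower bound, we may assume that $U_\rho<w$. Let $r=\theta r_\rho$ with
$\theta\le1$. Let $\zeta_r=r^{-2}\zeta(\cdot/r)$, where $\zeta$ is a smooth
probability density supported in the unit disk. We define
$$g(x)=\max_{|y|\le r}h(x+y)-h(x),\qquad u=(h+g)*\zeta_r .$$
Then $u\ge h$. By \eqref{sigmas} and \eqref{regular},
$\sigma(y)\le C(|y|/r)^Hs(r)$ for $|y|\le2r$. Dudley's entropy bound
\cite[theorem 1.3.3]{AT} and \eqref{conc} give $\E\,g(0)^2\le Cs(r)^2$.
Therefore
$$\E\,\phi_\rho(u(0)-h(0))\ge1-\rho^{-1}\,\E\,g(0)\ge1-C\theta^H .$$
As $|\xi||\hat\zeta(r\xi)|^2\le C\min(|\xi|,1/r)$, we also have, by \eqref{Ur},
$$\bar\En(u)\le2\bar\En(h*\zeta_r)+2\bar\En(g*\zeta_r)
\le CU(r)+C\frac{s(r)^2}{r}\le CU(r)\le C\,\frac{U_\rho}{\theta}.$$
We conclude by \eqref{trial}, with $\theta=(U_\rho/w)^{1/(1+H)}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
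\section{The weak adhesion analysis}\label{secweak}

This section is devoted to theorem \ref{thweak}. Constants now depend on the
law of $h$. By \eqref{scaling}, we assume that $\hr=1$ and that the covariance
vanishes for $|y|\ge1$. Then $\sigma(y)\asymp\min(|y|^H,1)$. We set
$$\gamma=1-\frac1{2H}\in(0,1/2].$$
The integral in \eqref{summits} is at most $Ct^{-2\gamma}$. The choice
$t^2=Cw^{-1/\gamma}$ thus proves the lower bound. For the upper bound, we must
use that high summits are narrow and far apart, which improves the estimate
$I(F)\le C|F|^{-1/2}$.

\subsection{Estimates on high summits}

A {\em cell} is a unit square of the lattice $\Z^2$. For a cell $z$, let
$X_z(\ell)=|z\cap\{h>\ell\}|$.

\begin{lemma}\label{lemsummit}
Let $\ell,\Lambda\ge1$ and $\alpha=(\Lambda/\ell^2)^{1/H}$. Then
$$\E\bigl(X_z(\ell)\,1_{\{X_z(\ell)>\alpha\}}\bigr)\le Ce^{-c\Lambda}\,\Psi(\ell).$$
\end{lemma}
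\textit{Proof.}

The variable $(h(0)+h(y))/2$ has variance $1-\sigma(y)^2/4$, and
$\Psi(\ell+d)\le e^{-\ell d}\Psi(\ell)$ for $d\ge0$. Hence, for $|y|\le2$,
$$\PP\bigl(h(0)>\ell,\ h(y)>\ell\bigr)\le\Psi\bigl(\ell+\ell\sigma(y)^2/8\bigr)
\le\Psi(\ell)\,e^{-c\ell^2|y|^{2H}}.$$
Let $\pi r^2=\alpha/2$. If $X_z(\ell)>\alpha$, the set $z\cap\{h>\ell\}$ has
area at least $\alpha/2$ outside any disk of radius $r$. The expectation in the
lemma is therefore at most
$$\frac2\alpha\,\Psi(\ell)\int_{|y|\ge r}e^{-c\ell^2|y|^{2H}}dy
\le Ce^{-c\Lambda}\,\Psi(\ell).$$
This proves the lemma.

\bigskip
We also need a Chernoff bound. Let $\Sigma=\sum Y_z$ be a finite sum over cells,
where $Y_z\in[0,1]$ depends only on $h|_z$. The cells split into four classes,
in each of which the $Y_z$ are independent. By H\"older's inequality,
$\E\,e^{\pm\Sigma/4}\le\exp\bigl((e^{\pm1}-1)\,\E\Sigma/4\bigr)$. It follows that
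\begin{equation}\label{chernoff}
\PP(\Sigma\ge2\,\E\Sigma+t)\le e^{-t/4},\qquad
\PP(\Sigma\le\E\Sigma/2)\le e^{-\E\Sigma/32}.
\end{equation}

\subsection{The energy in a box}

For a box $B$, let $\hat B$ be the smallest lattice rectangle containing it. We
say that $D$ is {\em $n$-admissible} if $|D|\le e^n$ and $D=\hat B$ for some box
$B$ of area at least $n$. We then define the level $m=m(D,n)$ by
$$|D|\,\Psi(m)=n/100 .$$
For large $n$, one has $2\le m\le\sqrt{2n}$ and $|D|\le ne^{m^2}$. Finally, let
$\En_{\min}(D,n)$ be the infimum of $\En(u;B)$ over all boxes with $\hat B=D$,
and all $u\ge h$ on $B$ with $|B\cap\{u=h\}|=n$.

\begin{proposition}\label{propbox}
Let $n$ be large and $D$ be $n$-admissible. Outside an event of probability at
most $|D|^3e^{-cn}$, which depends only on $h|_D$,
$$\En_{\min}(D,n)\ge c\,n/\Gamma,\qquad\Gamma=m^{2-1/H}+m^{2-2/H}\sqrt n .$$
\end{proposition}
\textit{Proof.}

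Let $J$ take the value $-1$ and the dyadic values $1,2,4,\dots$ not exceeding
$m^2/2$. For a large constant $K$, set
$$\ell_J=m-J/m\ge m/2,\qquad\alpha_J=(K|J|/m^2)^{1/H}.$$
Let $F_J$ be the part of $\{h>\ell_J\}$ that lies in the cells with
$X_z(\ell_J)\le\alpha_J$, and $G_J$ the remaining part. We have
$\Psi(\ell_J)\le Ce^J\Psi(m)$ for $J\ge1$, and $\Psi(\ell_{-1})\ge c\Psi(m)$. We
apply lemma \ref{lemsummit} with $\Lambda=K|J|\ell_J^2/m^2\ge K|J|/4$. For $K$
large enough, the mean area per cell of $\bigcup_{J\ge1}G_J$ is at most
$\Psi(m)$, and that of $F_{-1}$ is at least $c\Psi(m)$. By \eqref{conc}, we also
have $p:=\PP(\max_zh>m/2)\le Ce^{-m^2/16}$.

Let $D'$ be $D$ without its outer layer of cells, so that $|D'|\ge|D|/2$. By
\eqref{chernoff}, the following three properties hold outside an event of the
required kind.
\begin{description}
\item[i)] The set $D\cap\bigl(\{h>m\}\cup\bigcup_{J\ge1}G_J\bigr)$ has area at
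most $n/2$.
\item[ii)] The set $D'\cap F_{-1}$ contains a set $F^+$ of area $c_3n$, with
$0<c_3\le1$ fixed.
\item[iii)] Every lattice rectangle $R\subset D$ contains at most $2p|R|+n$
cells on which $\max h>m/2$.
\end{description}

Let $F\subset D\cap F_J$ with $0<|F|\le n$. Given $x\in D$, denote by $a(r)$ the
area of the part of $F$ within distance $r$ of $x$. Each cell carries an area at
most $\alpha_J$ of $F$. Treating $r\le1/2$ directly and $r\ge1/2$ by {\bf iii)},
we obtain
$$a(r)\le\min(\pi r^2,4\alpha_J)+\alpha_J\min(Cr^2,n)+\min(C\alpha_Jpr^2,n).$$
Since $p\le C\alpha_J$, we deduce that
$$\int_F\frac{dy}{|x-y|}=\int_0^\infty\frac{a(r)}{r^2}\,dr
\le C\bigl(\sqrt{\alpha_J}+\alpha_J\sqrt n\bigr),$$
and so
\begin{equation}\label{IF}
I(F)\le\frac{C\,|J|^{1/H}\,\Gamma}{m^2\,|F|}.
\end{equation}

Let now $B$ and $u$ be as in the definition of $\En_{\min}$, and write
$\En=\En(u;B)$. We have $F^+\subset D'\subset B$, and $u\ge m+1/m$ on $F^+$. We
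remove from the contact set the set in {\bf i)}. What remains has area at least
$n/2$, and $u=h\le m$ on it. We split it according to the value of $h$: let
$E_J$ be the part where $J$ is the first dyadic value with $h>\ell_J$, and
$E_\infty$ the part where there is no such value.

We have $E_J\subset F_J$, and $\av{u}{F^+}-\av{u}{E_J}\ge J/(2m)$ when
$|E_J|>0$. Lemma \ref{lemcap} and \eqref{IF}, applied to $E_J$ and $F^+$, give
$$|E_J|\le C\,J^{1/H-2}\,\Gamma\,\En .$$
On $E_\infty$ we have $u\le3m/4$. Using $I(F)\le C\sqrt n/|F|$ in place of
\eqref{IF}, we get
$$|E_\infty|\le Cm^{-2}\sqrt n\,\En\le C\,\Gamma\,\En .$$
As $H>1/2$, the sum over dyadic $J$ converges. Hence $n/2\le C\Gamma\En$, which
proves the proposition.

\bigskip
This estimate has the desired order when $m^2\ge\sqrt n$. The boxes with a lower
level are much smaller, and we treat them by iteration.

\begin{proposition}\label{propiter}
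Let $\gamma_k=\max\bigl(\gamma,\frac12(2/3)^k\bigr)$. For each $k\ge0$ there is
$c_k'\in(0,1]$ such that the following holds, for all large $n$ and all
$n$-admissible $D$. Outside an event $N_k(D,n)$ of probability at most
$|D|^3e^{-c_k'n}$, which depends only on $h|_D$,
$$\En_{\min}(D,n)\ge c_k'\,n^{1-\gamma_k}.$$
\end{proposition}
\textit{Proof.}

Since $2\le m\le\sqrt{2n}$, we always have $\Gamma\le C\sqrt n$. This is the case
$k=0$. Assume the result at rank $k$. If $m^2\ge\sqrt n$, then
$\Gamma\le Cn^\gamma$, and proposition \ref{propbox} applies again.

Otherwise $\log|D|\le2\sqrt n$. Let $n'=n^{2/3}$ and $j=\lceil c_0n/(2n')\rceil$.
For large $n$ we have $|D|\le e^{n'}$. We define $N_{k+1}(D,n)$ as the event that
$D$ contains $j$ rectangles $D_1,\dots,D_j$, which are $n'$-admissible and at
mutual distance at least $1$, such that all the events $N_k(D_i,n')$ occur. There
are at most $|D|^2$ lattice rectangles in $D$. By independence,
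$$\PP\bigl(N_{k+1}(D,n)\bigr)\le\bigl(|D|^5e^{-c_k'n'}\bigr)^j
\le e^{-c_k'n'j/2}\le e^{-c_0c_k'n/4}.$$

Suppose that this event does not occur, and let $B$, $u$ be as in the definition
of $\En_{\min}(D,n)$. Lemma \ref{lempack} provides at least $c_0n/n'$ boxes
$B_i\subset B$ with contact area $n'$. The rectangles $\hat B_i$ are
$n'$-admissible and at mutual distance at least $1$. So fewer than $j$ of the
events $N_k(\hat B_i,n')$ occur, and
$$\En(u;B)\ge\frac{c_0n}{2n'}\;c_k'\,(n')^{1-\gamma_k}
=\tfrac12c_0c_k'\,n^{1-2\gamma_k/3}.$$
As $2\gamma_k/3\le\gamma_{k+1}$, the induction is complete.

\subsection{Proof of theorem \ref{thweak}}

Only the upper bound remains. Fix $k$ such that $\gamma_k=\gamma$. For large $n$,
let $L=\lfloor e^{c_k'n/20}\rfloor$. The union of the events $N_k(D,n)$, over all
$n$-admissible $D\subset Q_L$, has probability at most
$L^{10}e^{-c_k'n}\le L^{-2}$. Outside it, lemma \ref{lempack} and proposition
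\ref{propiter} show that every $u\ge h$ on $Q_L$ with $|E|\ge n$ satisfies
$$\En(u;Q_L)\ge c_0c_k'\,n^{-\gamma}\,|E| .$$
We choose $n=(c_0c_k'/w)^{1/\gamma}$, which is large for small $w$. Then
\eqref{finite} yields
$$\we\le w\,(n+1)\,L^{-2}\le\exp\bigl(-c\,w^{-1/\gamma}\bigr).$$
Since $1/\gamma=2H/(2H-1)$, the theorem is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
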